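\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inHom}{\underline{\mathrm{Hom}}}
\newcommand{\inEnd}{\underline{\mathrm{End}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\gen}[1]{\langle #1\rangle^{\otimes}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
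\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title[Tannakian groups of blended extensions]{A short proof of Eskandari's theorem on tannakian groups of blended extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a blended extension with semisimple graded pieces in a neutral tannakian category over a field of characteristic zero. Eskandari has described the unipotent radical of the fundamental group of $M$ in terms of extension classes. We give a short proof of his theorem, under the same hypotheses. It uses neither a Levi decomposition nor the inflation-restriction sequence: the extensions whose existence has to be proved are all obtained from a single one, formed by the grading operators of $M$. We also give an application to two existence questions left open in his paper.
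\end{abstract}
\maketitle

\section{Introduction}

An object with a 3-step filtration can be viewed as two extensions glued along a common graded piece. Grothendieck \cite{Gr} formalized this as follows. Let $L$ be an extension of $A_2$ by $A_1$ and $N$ an extension of $A_3$ by $A_2$. A \emph{blended extension} of $N$ by $L$ is a commutative diagram
\begin{equation}\label{eq:blend}
\begin{tikzcd}[row sep=small]
 & & 0 \arrow[d] & 0 \arrow[d] & \\
0 \arrow[r] & A_1 \arrow[d,equal] \arrow[r] & L \arrow[d] \arrow[r] & A_2 \arrow[d] \arrow[r] & 0 \\
0 \arrow[r] & A_1 \arrow[r] & M \arrow[d] \arrow[r] & N \arrow[d] \arrow[r] & 0 \\
 & & A_3 \arrow[d] \arrow[r,equal] & A_3 \arrow[d] & \\
 & & 0 & 0 &
\end{tikzcd}
\end{equation}
whose rows and columns are exact. An isomorphism of blended extensions is a morphism $M\to M'$ inducing the identity on both $L$ and $N$.

Suppose that \eqref{eq:blend} is a diagram in a neutral tannakian category $\bT$ over a field $\KK$ of characteristic zero. Let $\fu(M)\subset\inEnd(M)$ be the Lie algebra of the kernel of the action of the fundamental group of $M$ on $A_1\oplus A_2\oplus A_3$. When the $A_j$ are semisimple, this kernel is the unipotent radical. Put
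\[
V:=\inHom(A_2,A_1)\oplus\inHom(A_3,A_2),\qquad H:=\inHom(A_3,A_1)\subset\inEnd(M).
\]
As $\fu(M)$ lowers the filtration $0\subset A_1\subset L\subset M$, it maps to $V$. Call the image $\fu_{-1}(M)$, and put $\fu_{-2}(M):=\fu(M)\cap H$.

These objects were studied for differential equations by Bertrand \cite{Ber01} and Hardouin \cite{Har05}, for 1-motives by Bertolin \cite{Be03} and Jossen \cite{Jo14}, and for self-dual blended extensions by Bertrand \cite{Ber13}. For the case of a single extension, see \cite{EM1} and its references. The general result is the following theorem of Eskandari \cite[Theorem A]{Es24}, which we prove here by a simpler argument.

\begin{mainthm}[Eskandari]\label{thm:A}
Assume that
\begin{itemize}
\item[\textup{(C1)}] $A_1$, $A_2$ and $A_3$ are semisimple, and
\item[\textup{(C2)}] $\Hom(V,H)=0$.
\end{itemize}
Write $\fu,\fu_{-1},\fu_{-2}$ for $\fu(M),\fu_{-1}(M),\fu_{-2}(M)$.
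\begin{itemize}[wide]
\item[(a)] There is a canonical exact sequence
\begin{equation}\label{eq:u}
0\longrightarrow\fu_{-2}\longrightarrow\fu\longrightarrow\fu_{-1}\longrightarrow0,
\end{equation}
and $\fu\subset\inEnd(M)$ is determined by $\fu_{-2}\subset H$ and $\fu_{-1}\subset V$. \emph{(See Proposition \ref{prop:a}.)}

\item[(b)] Let $(\sL,\sN)\in\Ext^1(\one,V)$ be the class given by $L$ and $N$. Then $\fu_{-1}$ is the smallest subobject $\fv\subset V$ for which the image of $(\sL,\sN)$ in $\Ext^1(\one,V/\fv)$ is zero. Hence it depends only on $L$ and $N$. \emph{(See Proposition \ref{prop:b}.)}

\item[(c)] Let $\sM^h\in\Ext^1(\one,\inHom(N,A_1))$ be the class of the middle row of \eqref{eq:blend}. Then $\fu_{-2}$ is the smallest subobject $\fv\subset H$ for which the image of $\sM^h$ in $\Ext^1(\one,\inHom(N,A_1)/\fv)$ is an extension in $\gen{L\oplus N}$. Moreover, $\fu_{-2}=0$ if and only if $M$ lies in $\gen{L\oplus N}$. \emph{(See Proposition \ref{prop:c}.)}

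\item[(d)] We have $[\fu,\fu]=\{\fu_{-1},\fu_{-1}\}$, where $\{\,,\}:V\otimes V\to H$ is given by
\[
\{(f_{12},f_{23}),(f'_{12},f'_{23})\}=f_{12}f'_{23}-f'_{12}f_{23}.
\]
\emph{(See Proposition \ref{prop:de}.)}

\item[(e)] The smallest subobject $\fv\subset\fu_{-2}$ for which the pushforward of \eqref{eq:u} to $\fu_{-2}/\fv$ splits is $[\fu,\fu]$. \emph{(See Proposition \ref{prop:de}.)}

\item[(f)] There is a canonical isomorphism, independent of the fiber functor,
\[
\Ext^1_{\gen M}(A_3,A_1)\cong\Hom(\fu_{-2}/[\fu,\fu],H).
\]
These groups vanish if and only if $\fu_{-2}=[\fu,\fu]$. \emph{(See Corollary \ref{cor:f}.)}

\item[(g)] Any two blended extensions of $N$ by $L$ with $\fu_{-2}=0$ are isomorphic. \emph{(See Proposition \ref{prop:g}.)}
\end{itemize}
\end{mainthm}

As in \cite{Es24}, parts (c) and (d) will be proved with no hypothesis, and parts (b) and (e) under (C1) alone.

The proof in \cite{Es24} is the only earlier proof of the whole theorem known to us. It obtains (a) from a Levi factor of the fundamental group. For (b), (f) and (g) it first establishes an isomorphism $\Ext^1_{\gen M}(\one,X)\cong\Hom(\fu/[\fu,\fu],X)$ for semisimple $X$. The substantial point there is surjectivity, which is proved by exponentiating a map of Lie algebras and gluing the resulting action to that of a Levi factor. Part (g) also uses the fundamental group of a direct sum of two blended extensions, and Grothendieck's theorem that blended extensions form a torsor. The sequel \cite{Es26} generalizes (b) and the isomorphism above, and relates the latter to the inflation-restriction sequence.

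We need none of these tools. A \emph{grading operator} is a linear endomorphism $\delta$ of the fiber of $M$ which preserves the filtration and acts on $A_1,A_2,A_3$ by $0,1,2$. These operators define an extension $\sD$ of $\one$, and if $f$ lowers the filtration then
\[
[f,\delta]\equiv f \pmod H,\qquad\text{while}\qquad [f,\delta]=2f\quad\text{for } f\in H.
\]
The first identity gives (b), and hence a subextension $\sD'$ of $\sD$. The second shows that the pushforwards of $\sD'$ supply all the extensions required in (f). As this construction takes place in $\bT$, it also shows that the fiber functor plays no role. Part (g) then follows by applying (c) and (f) to one extension, and (a) is the uniqueness of a section in $\bT$.

The new arguments are those for (a), (f) and (g). The extension $\sD$ is not new. For weight filtrations it is the class used by Deligne \cite[Appendix]{Jo14} to characterize $\fu(M)$; Eskandari and Murty study it in \cite{EM2} and realize it inside $\inEnd(M)$ in \cite{EM3}. We do not use Deligne's theorem, as our category need not have weights. The map $\theta$ of \S\ref{sec:theta} is the usual Kummer map, denoted by $\Psi$ in \cite{Es24}. Our proofs of (b) and (c) follow the plan of Eskandari's, shortened by working with Lie algebras throughout. Those of (d) and (e) are essentially his.

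\medskip\noindent\textbf{Application to the existence of blended extensions with minimal $\fu_{-2}$.}
By (b) and (d), the subobject $[\fu,\fu]$ of $H$ is a lower bound for $\fu_{-2}$ which depends only on $L$ and $N$. Eskandari \cite[\S1 and \S4.7]{Es24} asks whether this bound is attained when it is zero, and whether it is attained in general. The first was known for differential modules \cite{Har05}, and the second in a self-dual situation \cite{Ber13}. In \S\ref{sec:application}, which is not needed for Theorem \ref{thm:A}, we answer both questions affirmatively, assuming only (C1).

\medskip\noindent\textbf{Conventions and notation.}
We write $\inHom$ and $\inEnd$ for internal Homs, and $\gen X$ for the full tannakian subcategory, closed under subquotients, generated by $X$. The groups $\Hom$ and $\Ext^1$ are taken in $\bT$ unless a subscript says otherwise. If $\sE$ is an extension of $\one$ by $X$ and $X'\subset X$, then $\sE/X'$ is its pushforward to $X/X'$. Points of algebraic groups have values in arbitrary $\KK$-algebras.

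\section{The setup and first observations}

\subsection{}
Fix a blended extension \eqref{eq:blend}. Conditions (C1) and (C2) are assumed only where stated. Choose a fiber functor $\omega$ over $\KK$, let $G\subset\GL(\omega M)$ be the fundamental group of $M$, and let $\fg$ be its Lie algebra. We identify $\gen M$ with the category of finite-dimensional representations of $G$ and omit $\omega$. Thus $\fg$ acts on every object of $\gen M$. On internal Homs it acts by $f\cdot s=fs-sf$.

Let $\fp\subset\inEnd(M)$ consist of the linear maps preserving $A_1$ and $L$, and let $\fn\subset\fp$ consist of those inducing zero on each $A_j$. An element $f\in\fn$ induces maps $f_{12}:A_2\to A_1$ and $f_{23}:A_3\to A_2$. This gives an exact sequence in $\gen M$
\begin{equation}\label{eq:n}
0\longrightarrow H\longrightarrow\fn\xrightarrow{\ \pi\ }V\longrightarrow0,\qquad \pi f=(f_{12},f_{23}),
\end{equation}
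in which $H$ is the set of elements of $\fp$ inducing zero on both $L$ and $N$. For $f,f'\in\fn$, the product $ff'$ is the element $f_{12}f'_{23}$ of $H$. Hence
\begin{equation}\label{eq:bracket}
[f,f']=\{\pi f,\pi f'\},
\end{equation}
and in particular $H$ is central in $\fn$. By definition,
\[
\fu=\fg\cap\fn,\qquad \fu_{-2}=\fg\cap H,\qquad \fu_{-1}=\pi(\fu).
\]
It is standard, and implicit in the statement of Theorem \ref{thm:A}, that the subobject $\fu$ of $\inEnd(M)$ does not depend on $\omega$ (see \cite[\S2]{EM2}).

\subsection{}
We use three textbook facts; see \cite[\S2]{DM} for the first and \cite[Chapters 10, 14 and 22]{Mi} for the others.
\begin{enumerate}[label=(\roman*)]
\item For $X,Y$ in $\gen M$, the object $X$ lies in $\gen Y$ if and only if the kernel of $G\to\GL(Y)$ acts trivially on $X$.
\item In characteristic zero a unipotent group is connected, so it acts trivially on a representation if and only if its Lie algebra acts by zero.
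\item (Chevalley) In characteristic zero, if $Y$ is semisimple then so is every object of $\gen Y$.
\end{enumerate}

\begin{lemma}\label{lem:kill}
Let $X$ be an object of $\gen M$.
\begin{itemize}
\item[(a)] $X$ lies in $\gen{L\oplus N}$ if and only if $\fu_{-2}$ kills $X$.
\item[(b)] Assume \textup{(C1)}. If $\fu$ kills $X$, then $X$ is semisimple. Hence a short exact sequence in $\gen M$ whose outer terms are killed by $\fu$ splits if and only if $\fu$ kills its middle term.
\end{itemize}
\end{lemma}

\begin{proof}
The kernels of the actions of $G$ on $L\oplus N$ and on $A_1\oplus A_2\oplus A_3$ are unipotent, with Lie algebras $\fu_{-2}$ and $\fu$. Apply (i) and (ii) to each, and (iii) to the second.
\end{proof}

In particular, (C1) makes every subquotient of $V$ or of $H$ isomorphic to a direct summand. So (C1) and (C2) together imply
\begin{equation}\label{eq:disjoint}
\Hom(\fu_{-1},H/\fv)=0\qquad\text{for every subobject }\fv\subset H.
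\end{equation}

\subsection{}
The sequence \eqref{eq:u} is the restriction of \eqref{eq:n} to $\fu$. The rest of Theorem \ref{thm:A}(a) is the following statement.

\begin{prop}\label{prop:a}
Assume \textup{(C1)} and \textup{(C2)}. Then $\fu$ is the only subobject of $\fn$ whose intersection with $H$ is $\fu_{-2}$ and whose image in $V$ is $\fu_{-1}$.
\end{prop}

\begin{proof}
Modulo $\fu_{-2}$, such a subobject is the image of a section of $\pi^{-1}(\fu_{-1})/\fu_{-2}\to\fu_{-1}$. Two sections differ by a morphism $\fu_{-1}\to H/\fu_{-2}$, which is zero by \eqref{eq:disjoint}.
\end{proof}

\section{The determination of $\fu_{-1}(M)$ by grading operators}

\subsection{}\label{sec:theta}
Let $\sE$ be an extension $0\to X\to E\to\one\to0$ in $\gen M$. A \emph{lift} for $\sE$ is a vector $e\in E$ above $1\in\KK$. We have $f\cdot e\in X$ for all $f\in\fg$. Given a morphism $\psi:X\to X'$ in $\gen M$, the image $e'$ of $e$ is a lift for $\psi_*\sE$, and
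\begin{equation}\label{eq:push}
f\cdot e'=\psi(f\cdot e).
\end{equation}

Suppose that $\fu$ kills $X$. Then the map
\[
\theta_\sE:\fu\to X,\qquad f\mapsto f\cdot e
\]
is independent of $e$, so it depends only on the class of $\sE$. It is a morphism, because $g^{-1}e$ is a lift for every $g\in G$, whence $(gfg^{-1})\cdot e=g\,\theta_\sE(f)$. It vanishes on $[\fu,\fu]$, because $\fu\cdot(\fu\cdot e)\subset\fu\cdot X=0$. It is $\KK$-linear in $\sE$, by \eqref{eq:push} and the definition of the Baer sum. Finally, since $E=X+\KK e$, Lemma \ref{lem:kill}(b) shows that under (C1)
\begin{equation}\label{eq:split}
\sE\text{ splits}\iff\theta_\sE=0.
\end{equation}

\subsection{}
An exact sequence $0\to X\to Y\to Z\to0$ in $\gen M$ can be pulled back along an invariant vector $z\in Z$. The result is an extension of $\one$ by $X$ with middle term $\{(y,t)\in Y\oplus\one: y\mapsto tz\}$. Its lifts are the preimages $y$ of $z$, and $f\cdot y$ is computed in $Y$. For example, the canonical isomorphism $\Ext^1(Z,X)\cong\Ext^1(\one,\inHom(Z,X))$ is obtained by applying $\inHom(Z,-)$ and pulling back along $\Id_Z$. The lifts for $\sL$, $\sN$ and $\sM^h$ are therefore the linear sections of $L\to A_2$, $N\to A_3$ and $M\to N$.

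Let $\sD$ be the extension of $\one$ by $\fn$ obtained by pulling back
\[
0\longrightarrow\fn\longrightarrow\fp\longrightarrow\inEnd(A_1)\oplus\inEnd(A_2)\oplus\inEnd(A_3)\longrightarrow0
\]
along $(0,\Id,2\,\Id)$. This definition does not involve $\omega$. The lifts for $\sD$ are the grading operators $\delta$, and $f\cdot\delta=[f,\delta]$ for $f\in\fg$.

\begin{lemma}\label{lem:D}
We have $\pi_*\sD=(\sL,\sN)$. Moreover, for every grading operator $\delta$,
\begin{equation}\label{eq:key}
\pi[f,\delta]=\pi f\quad(f\in\fn),\qquad\qquad [f,\delta]=2f\quad(f\in H).
\end{equation}
\end{lemma}

\begin{proof}
Let $(y,t)$ be in the middle term of $\sD$. On $L$, the map $y$ kills $A_1$ and so defines a map $A_2\to L$ above $t\,\Id_{A_2}$. On $N$, the map $y-t\,\Id$ kills $A_2$ and so defines a map $A_3\to N$ above $t\,\Id_{A_3}$. We get morphisms of extensions $\sD\to\sL$ and $\sD\to\sN$ which restrict on $\fn$ to the two components of $\pi$. This proves the first claim. For the second, $\delta$ acts on $A_j$ by $j-1$, so its commutator with a linear map $a:A_j\to A_i$ is $a\delta-\delta a=(j-i)a$.
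\end{proof}

\begin{prop}\label{prop:b}
Assume \textup{(C1)}. For a subobject $\fv\subset V$, the extension $(\sL,\sN)/\fv$ splits if and only if $\fu_{-1}\subset\fv$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:D} and \eqref{eq:push}, the map $\theta$ of this extension sends $f$ to $\pi f$ modulo $\fv$. Apply \eqref{eq:split}.
\end{proof}

\section{The descriptions of $\fu_{-2}(M)$ and its subquotients}

\subsection{}
We begin with part (c). Here $H$ is embedded in $\inHom(N,A_1)$ by composition with $N\to A_3$.

\begin{prop}\label{prop:c}
For a subobject $\fv\subset H$, the extension $\sM^h/\fv$ lies in $\gen{L\oplus N}$ if and only if $\fu_{-2}\subset\fv$. The object $M$ lies in $\gen{L\oplus N}$ if and only if $\fu_{-2}=0$.
\end{prop}

\begin{proof}
The middle term $E$ of $\sM^h$ is spanned by $\inHom(N,A_1)$ and a linear section $s:N\to M$. An element $f\in\fu_{-2}$ kills $N$ and $A_1$. So it kills $\inHom(N,A_1)$, and $f\cdot s=f\circ s$ is $f$ itself, viewed in $\inHom(N,A_1)$. Thus $\fu_{-2}$ kills $E/\fv$ if and only if $\fu_{-2}\subset\fv$. Now apply Lemma \ref{lem:kill}(a) to $E/\fv$ and to $M$.
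\end{proof}

\subsection{}
Next we treat the derived algebra.

\begin{prop}\label{prop:de}
We have $[\fu,\fu]=\{\fu_{-1},\fu_{-1}\}\subset\fu_{-2}$. Under \textup{(C1)}, for a subobject $\fv\subset\fu_{-2}$, the pushforward of \eqref{eq:u} to $\fu_{-2}/\fv$ splits if and only if $[\fu,\fu]\subset\fv$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:bracket}. The pushforward is $0\to\fu_{-2}/\fv\to\fu/\fv\to\fu_{-1}\to0$, and $\fu$ kills its outer terms. By Lemma \ref{lem:kill}(b), it splits if and only if $\fu$ kills $\fu/\fv$, which means that $[\fu,\fu]\subset\fv$.
\end{proof}

\subsection{}
We come to the main step. For an object $X$ of $\gen M$ killed by $\fu$, restricting $\theta_\sE$ to $\fu_{-2}$ defines a linear map
\[
\Theta:\Ext^1_{\gen M}(\one,X)\longrightarrow\Hom(\fu_{-2}/[\fu,\fu],X).
\]

\begin{prop}\label{prop:f}
Assume \textup{(C1)}. Then $\Theta$ is surjective. If $\Hom(\fu_{-1},X)=0$, then $\Theta$ is bijective and independent of $\omega$.
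\end{prop}

\begin{proof}
Put $\fh:=\pi^{-1}(\fu_{-1})=\fu+H$. The extension $\sD/\fh=(\sL,\sN)/\fu_{-1}$ splits by Proposition \ref{prop:b}. The inverse image of a splitting is a subextension $\sD'\subset\sD$ of $\one$ by $\fh$.

Since $H$ is central in $\fn$, we have $[\fu,\fh]=[\fu,\fu]$. So $\fh/[\fu,\fu]$ is semisimple by Lemma \ref{lem:kill}(b). Any morphism $\phi:\fu_{-2}\to X$ vanishing on $[\fu,\fu]$ therefore extends to a morphism $\psi:\fh\to X$. Put $\sE:=(\tfrac12\psi)_*\sD'$, and let $\delta$ be a lift for $\sD'$. It is a grading operator, so \eqref{eq:push} and \eqref{eq:key} give
\[
\theta_\sE(f)=\tfrac12\psi([f,\delta])=\psi(f)=\phi(f)\qquad(f\in\fu_{-2}).
\]
Thus $\Theta$ is surjective.

Suppose now that $\Hom(\fu_{-1},X)=0$. For an extension in the kernel of $\Theta$, the map $\theta$ factors through $\fu_{-1}$ and hence vanishes. That extension splits by \eqref{eq:split}, so $\Theta$ is bijective. Finally, $\sD'$ and $\psi$ are data in $\bT$. Once they are chosen, the computation above gives $\Theta(\sE)=\phi$ for every fiber functor. Hence $\Theta^{-1}$ is independent of $\omega$.
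\end{proof}

\begin{cor}\label{cor:f}
Assume \textup{(C1)} and \textup{(C2)}. There are isomorphisms, independent of $\omega$,
\[
\Ext^1_{\gen M}(A_3,A_1)\cong\Ext^1_{\gen M}(\one,H)\cong\Hom(\fu_{-2}/[\fu,\fu],H).
\]
These groups vanish if and only if $\fu_{-2}=[\fu,\fu]$.
\end{cor}

\begin{proof}
Take $X=H$ and use \eqref{eq:disjoint}. For the last claim, $\fu_{-2}/[\fu,\fu]$ is a subquotient of the semisimple object $H$, so it embeds in $H$.
\end{proof}

\subsection{}
The next proposition completes the proof of Theorem \ref{thm:A}.

\begin{prop}\label{prop:g}
Assume \textup{(C1)} and \textup{(C2)}. If $M$ and $M'$ are blended extensions of $N$ by $L$ with $\fu_{-2}(M)=\fu_{-2}(M')=0$, then they are isomorphic as blended extensions.
\end{prop}

\begin{proof}
By Proposition \ref{prop:c}, $M'$ lies in $\gen{L\oplus N}\subset\gen M$. So $\gen M$ contains the object
\[
E:=\{(y,t)\in\inHom(M,M')\oplus\one:\ y\text{ induces }t\,\Id\text{ on }L\text{ and on }N\}.
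\]
The kernel of $E\to\one$ is $H$. This map is also surjective. Indeed, lift one linear section $A_3\to N$ to linear maps $s:A_3\to M$ and $s':A_3\to M'$, and put $y(l+sa)=l+s'a$ for $l\in L$ and $a\in A_3$; then $(y,1)\in E$. By Corollary \ref{cor:f}, $\Ext^1_{\gen M}(\one,H)=0$. Hence $E$ contains an invariant vector above $1$, and such a vector is an isomorphism of blended extensions.
\end{proof}

\section{Application to blended extensions with minimal $\fu_{-2}$}\label{sec:application}

\subsection{}
The surjectivity in Proposition \ref{prop:f} does not need (C2). We use it to modify a given blended extension. The modification is Grothendieck's action of $\Ext^1(A_3,A_1)$ \cite[\S9.3]{Gr} written with cocycles; Bertrand uses it in the same way in the self-dual case \cite[Th\'eor\`eme 2]{Ber13}.

\begin{thm}
Assume \textup{(C1)}, and let $M$ be a blended extension of $N$ by $L$. Then $\gen M$ contains a blended extension $M_0$ of $N$ by $L$ with
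\[
\fu_{-2}(M_0)=[\fu(M_0),\fu(M_0)]=[\fu(M),\fu(M)].
\]
In particular, some blended extension of $N$ by $L$ has $\fu_{-2}=0$ if and only if $\fu(M)$ is abelian.
\end{thm}

\begin{proof}
We keep the notation $G,\fg,\fu,\fu_{-2}$ for $M$. As $\fu_{-2}$ is semisimple, it has an idempotent endomorphism $p$ with kernel $[\fu,\fu]$. By Proposition \ref{prop:f}, there is an extension of $\one$ by $H$ in $\gen M$, with a lift $e$, such that $f\cdot e=p(f)$ for all $f\in\fu_{-2}$. For $g\in G$ put
\[
c(g):=ge-e\in H,\qquad \rho(g):=(1-c(g))\,g\in\GL(M).
\]
We have $c(gg')=c(g)+g\,c(g')\,g^{-1}$, and the product of any two elements of $H$ is zero. So $\rho$ is a representation of $G$. It induces the original actions on $L$ and $N$, and thus defines a blended extension $M_0$ of $N$ by $L$ in $\gen M$.

The fundamental group of $M_0$ is $\rho(G)$. In characteristic zero its Lie algebra is $d\rho(\fg)$, where $d\rho(f)=f-f\cdot e$. Since $f\cdot e\in H$, we have $d\rho(f)\in H$ exactly when $f\in\fg\cap H=\fu_{-2}$. Therefore
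\[
\fu_{-2}(M_0)=(1-p)(\fu_{-2})=[\fu,\fu].
\]
By Propositions \ref{prop:b} and \ref{prop:de}, all blended extensions of $N$ by $L$ have the same derived algebra in $H$, and it is contained in the $\fu_{-2}$ of each. Both claims follow.
\end{proof}

\begin{thebibliography}{00}

\bibitem{Be03}
C. Bertolin, Le radical unipotent du groupe de Galois motivique d'un 1-motif, Math. Ann. 327 (2003), 585--607.

\bibitem{Ber01}
D. Bertrand, Unipotent radicals of differential Galois group and integrals of solutions of inhomogeneous equations, Math. Ann. 321 (2001), 645--666.

\bibitem{Ber13}
D. Bertrand, Extensions panach\'ees autoduales, J. K-Theory 11 (2013), 393--411.

\bibitem{DM}
P. Deligne and J. S. Milne, Tannakian categories, in: Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982.

\bibitem{Es24}
P. Eskandari, Tannakian fundamental groups of blended extensions, arXiv:2407.01379 (revised version).

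\bibitem{Es26}
P. Eskandari, Depth one part of Tannakian groups of filtrations, Canad. J. Math. (2026), doi:10.4153/S0008414X26102168.

\bibitem{EM1}
P. Eskandari and V. K. Murty, The fundamental group of an extension in a Tannakian category and the unipotent radical of the Mumford--Tate group of an open curve, Pacific J. Math. 325 (2023), 255--279.

\bibitem{EM2}
P. Eskandari and V. K. Murty, On unipotent radicals of motivic Galois groups, Algebra Number Theory 17 (2023), 165--215.

\bibitem{EM3}
P. Eskandari and V. K. Murty, The unipotent radical of the Mumford--Tate group of a very general mixed Hodge structure with a fixed associated graded, arXiv:2201.05713.

\bibitem{Gr}
A. Grothendieck, Mod\`eles de N\'eron et monodromie, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Har05}
C. Hardouin, Calcul du groupe de Galois du produit de trois op\'erateurs diff\'erentiels compl\`etement r\'eductibles, C. R. Acad. Sci. Paris, Ser. I 341 (2005), 349--352.

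\bibitem{Jo14}
P. Jossen, On the Mumford--Tate conjecture for 1-motives, Invent. Math. 195 (2014), 393--439.

\bibitem{Mi}
J. S. Milne, Algebraic Groups, Cambridge Stud. Adv. Math. 170, Cambridge University Press, 2017.

\end{thebibliography}
\end{document}
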